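\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Nm}{\mathrm N}

\begin{document}
\title{Agrawal's congruence for composite numbers of prescribed size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be fixed. We show that a positive proportion of primes $r$, in
the logarithmic sense, admit counterexamples to Agrawal's conjecture of
every binary length from about $r^{1/A}$ to $r^A$. In particular the
conjecture cannot be repaired by requiring $r>(\log n)^A$, nor by taking
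$r$ to be the least suitable prime above $\log n$.
\end{abstract}

\maketitle

\section{Introduction}

Agrawal's conjecture \cite[Conjecture 6.1]{AKS} asserts that if $r$ is a
prime not dividing $n$, and
\begin{equation}\label{ag}
(X-1)^n\equiv X^n-1\pmod{n,\,X^r-1},
\end{equation}
then either $n$ is prime or $n^2\equiv1\pmod r$. It would give a
deterministic primality test running in time $(\log n)^{3+o(1)}$.
Lenstra and Pomerance \cite{LP} found a heuristic argument against it
for $r=5$. Agrawal, Kayal and Saxena \cite[\S6]{AKS} suggested that some
variant might nonetheless be true, for example if one insists that
$r>\log n$.

The heuristic rests on Williams numbers, that is, squarefree composite
$n$ such that $p-1\mid n-1$ and $p+1\mid n+1$ for every prime $p\mid n$.
Infinitely many of these were constructed very recently in \cite{W},
where an independent construction by Ivanov is also reported. The paper
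\cite{W} refutes Agrawal's conjecture. It also takes up the question of
large $r$, and we claim no priority for the mere existence of
counterexamples in which $r$ is large.

We are interested in whether the suggested variant can still yield a
test. A test does not need every $r>\log n$ to be reliable. It selects
one value, the natural choice being the least prime $r>\log n$ which
does not divide $n(n^2-1)$. This prime is $O(\log n)$, so the running
time remains essentially cubic. To defeat such a test one has to match
the size of $n$ to $r$. We show that, for many $r$, the size of $n$ may
be prescribed freely within any polynomial range.

\begin{thm}\label{main}
There is an absolute constant $c>0$ with the following property. For
every $A\ge1$ there is a set $\cR$ of primes, with
\[\sum_{r\in\cR,\;r\le R}\frac1r\ge c\log\log R\]
for all large $R$, such that whenever
\[r\in\cR\qquad\mbox{and}\qquad r^{1/A}\le\log N\le r^A\]
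the interval $(N,2N]$ contains a Williams number $n$ which satisfies
\eqref{ag} and has $n^2\equiv-1\pmod r$.
\end{thm}

Applying this with $2A$ in place of $A$, and with
$N=\exp(r^{1/(2A)})$, $N=e^{r-1}$ and $N=2^{r-1}$ in turn, we obtain the
following.

\begin{cor}
Let $A\ge1$. Under each of the following restrictions there are
infinitely many pairs $(n,r)$, with $n$ composite and $r$ prime, for
which \eqref{ag} holds and $r\nmid n(n^2-1)$:
\begin{itemize}
\item[(a)] $r>(\log n)^A$;
\item[(b)] $r$ is the least prime exceeding $\log n$;
\item[(c)] $r$ is the number of binary digits of $n$.
\end{itemize}
\end{cor}

Thus the test described above declares infinitely many composite numbers
to be prime.

The principle behind the proof is that an asymptotic formula for one
shift of the primes, together with an upper bound sieve, lets one impose
further conditions on other polynomials. It is enough that these
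conditions hold with probability close to $1$. We start from primes $p$
with $p-1$ smooth, and gain control of $p+1$ and $p^2+1$ in this way.

We use two theorems from recent preprints of OpenAI \cite{PD,PR}, stated
below as Lemmas \ref{dickman} and \ref{strip}. The other tools are
classical. The sieve is applied with Chen's reversal of r\^oles
\cite{Ch}. The plan of seeking $n$ as a subset product is due to
Erd\H os \cite{Er}, and that of sharing the small primes between $p-1$
and $p+1$ to Pomerance \cite{Po}. The use of a cofactor common to many
shifted primes comes from Alford, Granville and Pomerance \cite{AGP}.
Section \ref{last} uses ideas from the work of Hooley \cite{Ho} and of
Gupta and Murty \cite{GM} on primitive roots.

Our method does not reach all primes $r\equiv1\pmod4$. Moreover $n$
always has order $4$ modulo $r$, and we say nothing about the stronger
test proposed by Popovych \cite{Pop}, which involves $X+2$ as well.

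\section{The basic construction}

The letters $p,q,r,t,\ell$ are reserved for primes. An integer is
$y$-smooth if it has no prime factor exceeding $y$. We begin with a
criterion which, for $r=5$, is essentially that of Lenstra \cite{LP}.

\begin{lem}\label{crit}
Let $r$ be an odd prime and let $n$ be squarefree and composite. Suppose
that every prime $p\mid n$ satisfies
\begin{equation}\label{goal}
p^2\equiv-1\pmod r\qquad\mbox{and}\qquad n\equiv p\pmod{2r(p^2-1)}.
\end{equation}
Then $n$ is a Williams number, \eqref{ag} holds, and
$n^2\equiv-1\pmod r$.
\end{lem}

\begin{proof}
The first and last claims are immediate. Since $X^r-1$ is separable
modulo each $p\mid n$, for \eqref{ag} it suffices to show that
$(\zeta-1)^n=\zeta^n-1$ for every $r$-th root of unity
$\zeta\in\overline{\mathbb F}_p$. We may assume $\zeta\ne1$. Then
\[(\zeta-1)^{p^2}=\zeta^{-1}-1=-\zeta^{-1}(\zeta-1),\]
so that the order of $\zeta-1$ divides $2r(p^2-1)$. Hence
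$(\zeta-1)^n=(\zeta-1)^p=\zeta^p-1=\zeta^n-1$.
\end{proof}

We may suppose that $A$ is an integer, and we set
\[\delta=10^{-7},\quad \eta=\delta/10,\quad C=10^{10},\quad B=100A,
\quad E=5AB.\]
Let $u$ be a large constant, to be chosen in terms of $A$. We call a
prime $r$ \emph{admissible} if there are real numbers $x,y>1$ with
\begin{equation}\label{sizes}
x^{1/u}\le y\le x^{\eta/(CE)},\qquad y^B<r\le y^{2B},
\end{equation}
for which at least $x/(r\log^2x)$ primes $p\le x$ have the following
properties:
\begin{itemize}
\item[(i)] $p-1$ is $y$-smooth;
\item[(ii)] $p+1$ has a $y$-smooth divisor which is at least $y^E$;
\item[(iii)] the primes in $(y,y^C]$ which divide $p+1$ have product at
most $x^\eta$;
\item[(iv)] $r\mid p^2+1$.
\end{itemize}

We have two tasks. The first is to show that admissible primes are
plentiful. The second is to solve \eqref{goal} with $N<n\le2N$ whenever
$r$ is a large admissible prime and
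\begin{equation}\label{Nrange}
y^{100}\le\log N\le y^{2AB}.
\end{equation}
By \eqref{sizes} this range contains the one in Theorem \ref{main}.

For the second task we use a \emph{switch}, by which we mean a pair
$(\alpha,\beta)$ of coprime squarefree integers having the same positive
number of prime factors. Given switches with no primes in common, an
\emph{output} is a product containing one member of each. Our integer
$n$ will be an output multiplied by some further primes.

The difficulty is that a typical prime $p$ satisfying (i)--(iv) has a
very large factor in $p+1$, which imposes a new congruence on $n$.
Condition (ii) ensures that many primes share the same large factor. We
shall pick about $y^2$ such factors at random, and control $n$ modulo
each of them by using the primes belonging to another.

Implied constants may depend on $A$ and $u$ unless they are said to be
absolute.

\section{Analytic tools}

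\subsection{An upper bound sieve for smooth shifted primes}
Fix $u\ge1$, and let $\cS$ be the set of primes $p\le x$ for which $p-1$
is $x^{1/u}$-smooth. The following is a consequence of
\cite[Theorem 1.1]{PD}, recorded in the introduction to that paper.

\begin{lem}\label{dickman}
We have $\#\cS\sim\rho(u)\pi(x)$ as $x\to\infty$, where $\rho$ is
Dickman's function.
\end{lem}

We also need the Bombieri--Vinogradov theorem for smooth numbers, for
which see Fouvry and Tenenbaum \cite{FT}. If $\sum^*$ denotes a sum over
$x^{1/u}$-smooth integers $m\le x$, it gives
\begin{equation}\label{bv}
\sum_{d\le x^{1/3}}\max_{(a,d)=1}\Bigg|
\sideset{}{^*}\sum_{m\equiv a\ (d)}1-
\frac1{\phi(d)}\sideset{}{^*}\sum_{(m,d)=1}1\Bigg|\ll\frac{x}{\log^2x}.
\end{equation}

By a \emph{weight} we mean a non-negative function on $\Z$ of the form
\[\Phi(m)=\sum_{e,a}c_{e,a}\mathbf 1_{m\equiv a\ (e)}.\]
Here $e$ runs over squarefree integers $e\le x^{1/6}$ whose prime
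factors all exceed $x^{1/u}$, and $a$ runs over the roots of
$(a+1)(a^2+1)$ modulo $e$. We require that $\sum_a|c_{e,a}|\ll1$
uniformly in $e$. For large $x$ each $e$ is odd, and so $(a(a-1),e)=1$.
We put
\[\Ex\Phi=\sum_{e,a}\frac{c_{e,a}}{\phi(e)}.\]
This is the mean of $\Phi(m)$ when the residues of $m$ to the various
prime moduli are independent and uniform on the non-zero classes.

\begin{lem}\label{upper}
There is an absolute constant $C_0\ge1$ such that every weight satisfies
\[\sum_{p\in\cS}\Phi(p)\le\{C_0\Ex\Phi+o(1)\}\#\cS\qquad(x\to\infty).\]
\end{lem}

It is essential for us that $C_0$ does not depend on $u$.

\begin{proof}
Let $z=x^{1/60}$, and let $\lambda_d$ be the upper bound coefficients of
the Fundamental Lemma \cite[Lemma 6.3]{IK}, of dimension $1$ and level
$x^{1/6}$, for sifting by the odd primes below $z$. Thus
$|\lambda_d|\le1$. We have $\Phi(p)\ll1$ for $p\le x$, since
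$(p+1)(p^2+1)$ has $O(1)$ prime factors above $x^{1/u}$. Hence
\[\sum_{p\in\cS}\Phi(p)\le
\sideset{}{^*}\sum_m\Phi(m+1)\sum_{d\mid m+1}\lambda_d+O(z).\]
We expand $\Phi$. Terms with $(d,e)>1$ vanish, and each of the others
restricts $m$ to a reduced class modulo $de\le x^{1/3}$. A given modulus
arises from $O(1)$ pairs $d,e$. By \eqref{bv} the right hand side is
therefore
\[\sideset{}{^*}\sum_m\sum_{(d,m)=1}\frac{\lambda_d}{\phi(d)}
\sum_{(e,dm)=1}\sum_a\frac{c_{e,a}}{\phi(e)}
+O\left(\frac x{\log^2x}\right).\]
Now $\sum_e1/\phi(e)\ll1$, and $dm$ has $O(1)$ prime factors above
$x^{1/u}$. So the sum over $e$ and $a$ is $\Ex\Phi+O(x^{-1/u})$, and
this error contributes $O(x^{1-1/u}\log x)$ in total. The Fundamental
Lemma gives
\[\sum_{(d,m)=1}\frac{\lambda_d}{\phi(d)}\ll
\prod_{2<q<z,\;q\nmid m}\left(1-\frac1{q-1}\right)
\ll\frac{m}{\phi(m)\log x}\]
with absolute constants. Finally, by Dickman's theorem and dominated
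convergence,
\[\sideset{}{^*}\sum_m\frac m{\phi(m)}
=\sum_k\frac{\mu^2(k)}{\phi(k)}\sideset{}{^*}\sum_{k\mid m}1
\sim\rho(u)x\sum_k\frac{\mu^2(k)}{k\phi(k)}.\]
The result now follows from Lemma \ref{dickman}.
\end{proof}

\subsection{Character sums over primes}
Our second input is \cite[Theorem 1.2]{PR}.

\begin{lem}\label{strip}
Let $F$ be a cyclotomic field containing the twelfth roots of unity.
Then no Hecke $L$-function attached to a character of $F$ of finite
order has a zero with $\textup{Re}\,s>1-10^{-6}$.
\end{lem}

We use it in the following form. The case $\ell=2$ covers Dirichlet
characters.

\begin{lem}\label{pnt}
Let $F=\Q(e^{2\pi i/\ell})$, and let $\psi$ be a non-principal narrow
ray class character of $F$ modulo a positive integer $m$. Then for
$T\ge2$ we have
\[\sum_{\Nm\fa\le T}\Lambda(\fa)\psi(\fa)\ll
T^{1-\delta}\ell\log(\ell m),\]
with an absolute implied constant.
\end{lem}

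\begin{proof}
Replacing $\psi$ by the primitive character which induces it alters the
sum by $O(\ell\log m\log T)$. Let $F'$ be obtained by adjoining the
twelfth roots of unity to $F$. Then $L_{F'}(s,\psi\circ\Nm_{F'/F})$ is
the product of the primitive functions $L_F(s,\psi\chi)$, where $\chi$
runs over the characters of $\mathrm{Gal}(F'/F)$. These are holomorphic
away from $s=1$, and $L_F(1,\psi)\ne0$. Hence Lemma \ref{strip} shows
that $L_F(s,\psi)\ne0$ for $\textup{Re}\,s>1-10\delta$.

The discriminant of $F$ and the norm of the conductor both have
logarithm $O(\ell\log(\ell m))$. The usual partial fraction formula and
local count of zeros \cite[\S5]{LO} then give
\[\frac{L_F'}{L_F}(s,\psi)\ll\ell\log(\ell m)\log(2+|s|)
\qquad(1-5\delta\le\textup{Re}\,s\le2).\]
Integrating against $T^{s+1}/(s(s+1))$ on the line
$\textup{Re}\,s=1-5\delta$ we obtain
\[\sum_{\Nm\fa\le T}\Lambda(\fa)\psi(\fa)(T-\Nm\fa)
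\ll T^{2-5\delta}\ell\log(\ell m).\]
We take the difference of this estimate at $T+T^{1-2\delta}$ and at $T$.
The ideals with norms between these limits have
$\sum\Lambda(\fa)\ll\ell T^{1-2\delta}\log T$, and the lemma follows.
\end{proof}

\subsection{Subset products modulo a prime}
We say that a family of switches \emph{covers} a prime $t$ if $t$
divides none of their members, and the outputs represent every non-zero
class modulo $t$.

\begin{prop}\label{cover}
Let $y$ be large and put $G=\lceil y^{25}\rceil$. Let
$(\alpha_j,\beta_j)$ for $1\le j\le G$ be switches with no primes in
common, such that $\log(\alpha_j\beta_j)\le y^3$. If $y^C\le T\le e^y$
then they cover all but $O(Ty^{-10})$ of the primes in $(T,2T]$. The
implied constant is absolute.
\end{prop}

This will be proved in \S\ref{last}.

\section{Proof of the Theorem}

\subsection{Finding admissible primes}
Let $\theta=\eta/(10C_0)$, and let $J$ be a large integer. For
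$1\le j\le J$ we put
\[y_j=x^{\theta_j},\qquad\theta_j=\frac{\theta}{CE(4B)^j},\]
and we take $u=2/\theta_J$. The $2J$ intervals $(y_j^{1/2},y_j]$ and
$(y_j^B,y_j^{2B}]$ are disjoint and lie above $x^{1/u}$.

Let $\xi_j(m)$ count the pairs $(d,r)$ such that
\[d\mid m+1,\qquad r\mid m^2+1,\qquad y_j^B<r\le y_j^{2B},\]
where $d$ is a product of $2E$ distinct primes from $(y_j^{1/2},y_j]$.
Any such $d$ is $y_j$-smooth and exceeds $y_j^E$, and $dr\le x^\theta$.
As $x\to\infty$ we have
\[\sum_d\frac1{\phi(d)}\to\gamma:=\frac{(\log2)^{2E}}{(2E)!},\qquad
\sum_{\substack{y_j^B<r\le y_j^{2B}\\ r\equiv1\ (4)}}\frac2{r-1}
\to\log2,\]
so that $\Ex\xi_j\to\gamma\log2$.

In the probabilistic model the $\xi_j$ are independent. Moreover
$\xi_j\le\omega_1^{2E}\omega_2$, where $\omega_1$ and $\omega_2$ are sums
of independent indicator variables, and each has mean at most $1$. Thus
$\Ex\xi_j^2\le K$ for a constant $K$ depending only on $A$. If
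$\xi=\xi_1+\cdots+\xi_J$ then $(\xi-J\gamma\log2)^2$ is a weight with
mean at most $JK+o(1)$. By Lemma \ref{upper}, the proportion of
$p\in\cS$ for which $\xi(p)<\frac12J\gamma\log2$ is at most
\[\frac{4C_0K}{J(\gamma\log2)^2}+o(1).\]
We fix $J=J(A)$ so that this is less than $1/4$. This also fixes $u$.

Next, the weight
\[\Phi_0(m)=\sum_{x^{1/u}<q\le x^\theta,\;q\mid m+1}
\frac{\log q}{\log x}\]
has mean at most $\theta+o(1)$. So the proportion of $p\in\cS$ with
$\Phi_0(p)>\eta$ is at most $1/10+o(1)$. Let $\cS'$ be the set of
$p\in\cS$ with $\Phi_0(p)\le\eta$. It follows that
\begin{equation}\label{lowxi}
\sum_{p\in\cS'}\xi(p)\ge\tfrac14J\gamma(\log2)\#\cS.
\end{equation}

Let $\cR_0$ be the set of admissible primes. If $p\in\cS'$ and $(d,r)$
is counted by $\xi_j(p)$, then \eqref{sizes} and (i)--(iv) hold with
$y=y_j$. Each $p$ allows $O(1)$ values of $d$. Hence the primes
$r\notin\cR_0$ contribute
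\[\ll\sum_{x^{1/u}<r\le x}\frac{x}{r\log^2x}=o(\#\cS)\]
to \eqref{lowxi}. The part of $\xi$ coming from $r\in\cR_0$ is itself a
weight, so by Lemma \ref{upper} it contributes at most
$\{2C_0\gamma\Sigma(x)+o(1)\}\#\cS$, where
\[\Sigma(x)=\sum_{j\le J}\;
\sum_{r\in\cR_0,\;y_j^B<r\le y_j^{2B}}\frac1r.\]
We conclude that $\Sigma(x)\ge J/(20C_0)$ for all large $x$.

We integrate this inequality with respect to $\log\log x$, over
$x\le R$. For given $r$ and $j$ the condition $y_j^B<r\le y_j^{2B}$
holds on a set of measure $\log2$, and it implies $r\le x$. Therefore
\begin{equation}\label{dens}
\sum_{r\in\cR_0,\;r\le R}\frac1r\ge\frac{\log\log R}{20C_0}-O(1).
\end{equation}

\subsection{Fixing the small factors}
From now on $r$ is a large admissible prime, and $x$ and $y$ are as in
the definition. Since $x>r$, these too are large. We set
\[w=\exp\{(\log x)^{2/3}\},\qquad V=\exp\{(\log x)^{1/2}\},\qquad
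Y=xy^{-50},\]
and note that $w$ and $V$ are $y^{o(1)}$. For a prime $p$ satisfying
(i)--(iv) we write
\[p^2-1=gfhk,\]
where $g,f,h,k$ have their prime factors in $[2,w]$, $(w,y]$, $(y,y^C]$
and $(y^C,\infty)$ respectively. By (i)--(iii),
\begin{equation}\label{hk}
hk\mid p+1,\qquad hk\le2xy^{-E},
\end{equation}
and $h\le x^\eta$ if $h$ is squarefree. By (iv), $p$ lies in one of two
classes modulo $r$, and $r\nmid p^2-1$.

We discard three sets of primes. There are $O(x/(ry))$ with $p\le x/y$,
and $O(x/(rw)+x^{1/2})$ for which $fhk$ is not squarefree. If $g>y$ then
one of $p\pm1$ has a $w$-smooth divisor in $(y^{1/2},y]$. By Rankin's
method the number of such $p$ is
\[\ll\frac xr\,y^{-1/(2\log w)}
\prod_{q\le w}\big(1-q^{-1+1/\log w}\big)^{-1}
\ll\frac xr\exp\left\{-\frac{(\log x)^{1/3}}{2u}\right\}\log^3x.\]
At least $x/(2r\log^2x)$ primes remain.

Cover $(x/y,x]$ by $O(x/Y)$ intervals $I=(x_0,x_0+Y]$ with
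$x/y\le x_0\le x$. We classify the remaining primes by the interval
$I$, the values of $g$ and $h$, the power of two $\kappa$ with
$\kappa\le k<2\kappa$, and the class $a$ of $p$ modulo
\[W=2ghr.\]
We have $a^2\equiv1\pmod g$, $a\equiv-1\pmod h$ and
$a^2\equiv-1\pmod r$. So there are $O(2^{\omega(g)})$ choices for $a$
once $g$ and $h$ are given, where $\omega(g)$ is the number of prime
divisors of $g$. Since $g$ is even we also have
\begin{equation}\label{four}
a^4\equiv1\pmod W.
\end{equation}
The sum of $Y/W$ over all the categories is $O(xr^{-1}\log^4x)$. Hence
some category contains at least $Y/(W\log^7x)$ primes, and we fix it.
By \eqref{sizes} we have $W\le x^{2\eta}$.

Now choose signs $s_q=\pm1$ independently at random for the primes
$q\in(w,y]$, and retain $p$ only if
\begin{equation}\label{signs}
p\equiv s_q\pmod q\quad\mbox{for all }q\mid f.
\end{equation}
Since $f$ has at most $2(\log x)^{1/3}$ prime factors, each $p$ survives
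with probability at least $4^{-(\log x)^{1/3}}$. We may therefore fix
the signs so that the set $\cP_0$ of survivors has
$\#\cP_0\ge2Y/(WV)$.

\subsection{Removing the exceptional characters}
Let $L_0$ be the product of the primes in $(w,y]$, so that $(L_0,W)=1$
and $\log L_0\le2y$. Let $\chi_1,\ldots,\chi_H$ be the non-principal
characters modulo $L_0$ for which
\[\Big|\sum_{p\in\cP_0}\chi(p)\Big|\ge\tfrac12\#\cP_0.\]
For suitable coefficients $c_i$ of modulus $1$, Cauchy's inequality
gives
\[\tfrac14H^2\#\cP_0\le\sum_{m\in I,\;m\equiv a\ (W)}\Lambda(m)
\Big|\sum_{i\le H}c_i\chi_i(m)\Big|^2
\ll H\frac YW\log x+H^2x^{1-\delta}y.\]
Here we have estimated the diagonal terms trivially. For the others we
have detected the class $a$ by characters $\psi$ modulo $W$, and applied
Lemma \ref{pnt} to the non-principal character
$\psi\chi_i\overline{\chi_j}$. Since $\#\cP_0\ge x^{1-3\eta}$ and
$x^{1-\delta}y\le x^{1-9\eta}$, we deduce that $H\ll V\log x$.

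For each $\chi_i$ we pick a prime $q$ dividing its conductor. We remove
these primes from $L_0$, leaving a product $L$. We also remove from
$\cP_0$ every $p$ for which $f$ is divisible by one of them, leaving a
set $\cP$. By \eqref{signs} the number of $p$ lost is
$O(HY/(Ww))=o(\#\cP_0)$. Thus $f\mid L$ for all $p\in\cP$, and
\begin{equation}\label{mix}
\#\cP\ge\frac Y{WV},\qquad
\Big|\sum_{p\in\cP}\chi(p)\Big|\le\tfrac23\#\cP
\end{equation}
for every non-principal character $\chi$ modulo $L$.

\subsection{Constructing the switches}
Let $\cP(k)$ be the set of $p\in\cP$ with a given value of $k$. It lies
in a single class modulo $Wk$. By \eqref{sizes} and \eqref{hk},
\begin{equation}\label{D}
D:=\frac{Y}{W\kappa}\ge\tfrac14y^{E-2B-51}\ge y^{2AB+48},
\end{equation}
and we have $\#\cP(k)\le2D$ and $\#\cP\ge D\kappa/V$. We call $k$
\emph{rich} if $\#\cP(k)\ge Dy^{-10}$.

Put $M=2\lceil y^2\rceil$. We choose $p_1,\ldots,p_M\in\cP$
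independently and uniformly at random, and write $k_i$ for the value of
$k$ belonging to $p_i$. Then
\begin{equation}\label{atom}
\mathbb P(k_i=k)\le2V/\kappa\qquad(\kappa\le k<2\kappa).
\end{equation}
We claim that each of the following holds with probability $1-o(1)$.
\begin{itemize}
\item[(I)] The $p_i$ are distinct, and the $k_i$ are rich and pairwise
coprime.
\item[(II)] The products formed by taking one prime from each pair
$(p_{2j-1},p_{2j})$ represent every reduced class modulo $L$.
\item[(III)] For each $i$ and each prime $t\mid k_i$ there is a family
of $G$ switches which covers $t$, each of them satisfying
\begin{equation}\label{neutral}
\alpha\equiv\beta\pmod{Lk_1\cdots k_M/t}.
\end{equation}
For given $i$ these switches have no primes in common. Between them they
use at most $y^{28}/4$ primes, all from
$\cP(k_{i+1})\setminus\{p_{i+1}\}$. Indices are read modulo $M$.
\end{itemize}

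For (I), the probability that $k_i$ is not rich is at most
$\kappa Dy^{-10}/\#\cP\le Vy^{-10}$. By \eqref{atom}, a given prime
$t>y^C$ divides $k_i$ with probability at most $4Vy^{-C}$. So (I) fails
with probability
\[\ll M^2/\#\cP+MVy^{-10}+M^2Vy^{-C}\log x=o(1).\]

For (II), let $\chi$ be non-principal modulo $L$. By \eqref{mix} the
mean square of $|\chi(p_1)+\chi(p_2)|/2$ is at most $13/18$, and so its
mean is at most $0.85$. The expected value of
\[\sum_{\chi\ne\chi_0}\prod_{j\le M/2}
\frac{|\chi(p_{2j-1})+\chi(p_{2j})|}2\]
is therefore at most $e^{2y}(0.85)^{y^2}=o(1)$. Whenever this sum is
less than $1$, orthogonality yields (II).

Statement (III) is vacuous if $\kappa=1$, so suppose that $\kappa>1$. We
fix $i$ and condition on all the $p_j$ with $j\ne i$, assuming that
$k_{i+1}$ is rich. Let $b=\lceil y^{5/2}\rceil$. By \eqref{D} we can
choose disjoint subsets
\[\cP_{\sigma,j}\subset\cP(k_{i+1})\setminus\{p_{i+1}\}\qquad
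(1\le\sigma\le\log x,\;1\le j\le G),\]
each of size $2b$. They contain at most $y^{28}/4$ primes in all.

For each positive integer $m\le2\kappa$ put
$Q_m=Lm\prod_{j\ne i}k_j$. Then
\[Q_m\le e^{2y}x^M<2^b\le\binom{2b}b.\]
So $\cP_{\sigma,j}$ has two different subsets of size $b$ whose products
are congruent modulo $Q_m$. The primes in $\cP$ exceed
$x/y>\max(y,2\kappa)$, and hence are coprime to $Q_m$. On cancelling
the common primes we obtain a switch with
$\alpha\equiv\beta\pmod{Q_m}$ and $\log(\alpha\beta)\le y^3$. Letting
$j$ vary we get a family $\mathcal F(\sigma,m)$ of $G$ switches, to
which Proposition \ref{cover} applies. All these families have been
chosen without reference to $p_i$.

If $t$ is the $\sigma$-th smallest prime factor of $k_i$, we assign to
it the family $\mathcal F(\sigma,k_i/t)$. This meets all the
requirements of (III), provided that the family covers $t$. By
Proposition \ref{cover}, summed over dyadic ranges of $t>y^C$, the
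number of values of $k_i$ for which this fails for some $t$ is
\[\ll\sum_{\sigma\le\log x}\;\sum_{m\le2\kappa}\frac\kappa m y^{-10}
\ll\kappa y^{-10}\log^2x.\]
We now use \eqref{atom}, allow for the chance that $k_{i+1}$ is not
rich, and sum over $i$. This shows that (III) fails with probability
$O(MVy^{-10}\log^2x)=o(1)$, proving the claim.

We fix a choice for which (I), (II) and (III) all hold, and put
\[Q=Lk_1\cdots k_M,\]
which is squarefree. Take the switches $(p_{2j-1},p_{2j})$ together with
all those in (III). No prime is used twice, since if $\kappa>1$ the
$k_i$ are distinct and so the sets $\cP(k_i)$ are disjoint. At most
$y^{30}$ primes are used in total.

The outputs of these switches represent every reduced class modulo $Q$.
Indeed (II) allows us to select the class modulo $L$. By (III) we can
then select the class modulo each prime $t\mid k_1\cdots k_M$ in turn,
and \eqref{neutral} shows that this disturbs none of the other choices.

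Every output $m$ has the same number $\nu\le y^{30}$ of prime factors.
These lie in $I$, and $Y/x_0\le y^{-49}$, whence
\begin{equation}\label{out}
x_0^\nu\le m\le1.1x_0^\nu.
\end{equation}

\subsection{Adjusting the size}
Let $N$ satisfy \eqref{Nrange}. Let $\cU$ be the set of primes in
$\cP(k_1)$ which occur in no switch, and put
$U=\lfloor\frac13\#\cU\rfloor$. Since $k_1$ is rich we have
$U\ge Dy^{-10}/7$. We call the $U$ least elements of $\cU$ low, and the
$U$ greatest high. Elements of $\cU$ are at least $W\kappa$ apart, so a
high prime $p'$ exceeds a low prime $p$ by at least
$UW\kappa\ge xy^{-60}/7$. It follows that
\begin{equation}\label{step}
y^{-61}\le\log(p'/p)\le y^{-49}.
\end{equation}

Let $\nu'\le U$ be the largest non-negative integer such that
$\nu+\nu'\equiv1\pmod4$ and such that the product $P_0$ of the first
$\nu'$ low primes satisfies $P_0x_0^\nu\le N$. It exists, because
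$x^{\nu+3}\le N$. By \eqref{Nrange} and \eqref{D} we have
$\nu'\le\log N<U-4$. The maximality of $\nu'$ then gives
\[P_0x_0^\nu>Nx^{-4},\]
and in particular $\nu'\ge y^{99}$.

We now replace the factors of $P_0$, one at a time, by distinct high
primes. By \eqref{step} each replacement increases the logarithm of the
product by at most $y^{-49}$, while all of them together increase it by
at least $y^{38}>4\log x$. At some stage we therefore reach a product
$P$ of $\nu'$ distinct primes of $\cU$ such that
\begin{equation}\label{pad}
N<Px_0^\nu\le1.1N.
\end{equation}

\subsection{Summary}
Since $(P,Q)=1$ we may choose an output $m$ for which $n=mP$ satisfies
\[n\equiv s_q\pmod q\quad\mbox{for all }q\mid L,\qquad
n\equiv-1\pmod{k_1\cdots k_M}.\]
The integer $n$ is squarefree and composite, and $N<n\le2N$ by
\eqref{out} and \eqref{pad}. Moreover \eqref{four} shows that
$n\equiv a^{\nu+\nu'}\equiv a\pmod W$.

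Any prime $p\mid n$ belongs to some $\cP(k_i)$, and
\[2r(p^2-1)=Wfk_i,\]
where the three factors are pairwise coprime and $f\mid L$. By the
definition of $a$, together with \eqref{signs} and \eqref{hk}, we have
$n\equiv p$ modulo each factor. Thus \eqref{goal} holds, and Lemma
\ref{crit} applies.

We take $\cR$ to consist of all sufficiently large primes in $\cR_0$.
In view of \eqref{dens}, Theorem \ref{main} follows with
$c=1/(40C_0)$.

\section{Subset products modulo almost all primes}\label{last}

It remains to establish Proposition \ref{cover}. All implied constants
in this section are absolute. Put $Z=y^{15}$ and
$\varrho_j=\alpha_j/\beta_j$. We must show that the subset products of
the $\varrho_j$ fill out $(\Z/t\Z)^\times$ for most primes
$t\in(T,2T]$. We may ignore the primes dividing
$\prod\alpha_j\beta_j$, since there are at most $y^{29}$ of them.

We first find many dense sets of subset products. Let
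$b=\lceil\log T/\log2\rceil\le2y$, so that $T\le2^b<2T$. Choose
$10\lceil Z\rceil$ disjoint blocks of $b$ indices, using at most
$y^{17}$ indices in all. The $2^b$ outputs of one block are distinct
integers not exceeding $\exp(2y^4)$. So the difference of any two has at
most $2y^4$ prime factors $t>T$. If $c(t)$ counts the ordered pairs of
distinct outputs which are congruent modulo $t$, it follows that
\[\sum_{T<t\le2T}c(t)\le8T^2y^4.\]
Call the block deficient for $t$ if its outputs occupy fewer than $t/Z$
classes modulo $t$. In that case Cauchy's inequality gives
$2^b+c(t)\ge4^bZ/t\ge TZ/2$, whence $c(t)\ge TZ/4$. A block is therefore
deficient for at most $32Ty^{-11}$ primes. Consequently, with at most
$64Ty^{-11}$ exceptions for $t$,
\begin{equation}\label{dense}
\mbox{at least $5Z$ of the blocks are not deficient for $t$.}
\end{equation}

We next consider power residues. Let $\ell\le2Z$ be prime and put
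$F=\Q(e^{2\pi i/\ell})$. Let $\psi_j$ be the $\ell$-th power residue
symbol of $\alpha_j\beta_j^{\ell-1}$ in $F$. By class field theory each
$\psi_j$ is a ray class character modulo
\[m=\ell^3\prod_{j\le G}\alpha_j\beta_j,\]
since by Hensel's lemma an element congruent to $1$ modulo $m$ is a
local $\ell$-th power at each prime dividing $m$. Note that
$\log(\ell m)\le y^{29}$.

If $i\ne j$ then some prime occurs in $\varrho_i/\varrho_j$ with
exponent $1$. Taking norms to $\Q$, we see that $\varrho_i/\varrho_j$ is
not an $\ell$-th power in $F$. Thus $\psi_i\overline{\psi_j}$ is
non-principal, and Lemma \ref{pnt} yields
\[\sum_{\Nm\fa\le2T}\Lambda(\fa)\Big|\sum_{j\le G}\psi_j(\fa)\Big|^2
\ll G\ell T+G^2\ell T^{1-\delta}y^{29}.\]
Suppose that $t\equiv1\pmod\ell$, and that more than $3G/4$ of the
$\varrho_j$ are $\ell$-th powers modulo $t$. Then each of the $\ell-1$
prime ideals above $t$ contributes at least $G^2/4$ on the left. Since
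$T^\delta\ge y^{1000}$, the number of such $t$ is
\[\ll T/G+T^{1-\delta}y^{29}\ll Ty^{-25}.\]
Summing over $\ell$ we find that, with $O(Ty^{-10})$ exceptions for $t$,
\begin{equation}\label{nonres}
\begin{gathered}
\mbox{for each prime $\ell\le2Z$ dividing $t-1$, at least $G/4$}\\
\mbox{of the $\varrho_j$ are not $\ell$-th powers modulo $t$.}
\end{gathered}
\end{equation}

We conclude by showing that any $t$ satisfying \eqref{dense} and
\eqref{nonres} is covered. Let
$\cA_1,\ldots,\cA_v\subset(\Z/t\Z)^\times$ be the sets of subset
products of the $\varrho_j$ arising from the blocks which are not
deficient. Thus $v\ge5Z$ and $\#\cA_i\ge t/Z$. Let $\Gamma$ be the
stabilizer of the product set $\cA=\cA_1\cdots\cA_v$. Kneser's theorem
\cite[Chapter 4]{Na} states that
\[\#\cA\ge\sum_{i\le v}\#\cA_i-(v-1)\#\Gamma.\]
Since $\#\cA<t$ this gives $\#\Gamma\ge t/Z-t/v\ge t/(2Z)$. So $\cA$ is
a non-empty union of cosets of a subgroup $\Gamma$ of index at most
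$2Z$.

Suppose that $\cA$ is not the whole group. Its stabilizer is then a
proper subgroup containing $\Gamma$. As the group is cyclic, this
stabilizer consists of $\ell$-th powers for some prime $\ell\le2Z$
dividing $t-1$. By \eqref{nonres} there is a $\varrho_j$, not yet used,
which does not stabilize $\cA$. We replace $\cA$ by
$\cA\cup\varrho_j\cA$, which is a strictly larger union of cosets of
$\Gamma$ and still consists of subset products.

This step can be repeated as long as $\cA$ is not the whole group,
because we never use more than $y^{17}+2Z<G/4$ indices. After at most
$2Z$ steps we obtain all of $(\Z/t\Z)^\times$, which completes the
proof of the proposition.

\begin{thebibliography}{99}

\bibitem{AKS} M. Agrawal, N. Kayal and N. Saxena, PRIMES is in P,
\emph{Ann. of Math. (2)} 160 (2004), 781--793.

\bibitem{AGP} W. R. Alford, A. Granville and C. Pomerance, There are
infinitely many Carmichael numbers, \emph{Ann. of Math. (2)} 139 (1994),
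703--722.

\bibitem{Ch} J.-R. Chen, On the representation of a larger even integer
as the sum of a prime and the product of at most two primes,
\emph{Sci. Sinica} 16 (1973), 157--176.

\bibitem{Er} P. Erd\H os, On pseudoprimes and Carmichael numbers,
\emph{Publ. Math. Debrecen} 4 (1956), 201--206.

\bibitem{FT} \'E. Fouvry and G. Tenenbaum, Entiers sans grand facteur
premier en progressions arithm\'etiques, \emph{Proc. London Math. Soc.
(3)} 63 (1991), 449--494.

\bibitem{GM} R. Gupta and M. R. Murty, A remark on Artin's conjecture,
\emph{Invent. Math.} 78 (1984), 127--130.

\bibitem{Ho} C. Hooley, On Artin's conjecture, \emph{J. Reine Angew.
Math.} 225 (1967), 209--220.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory},
American Mathematical Society, 2004.

\bibitem{LO} J. C. Lagarias and A. M. Odlyzko, Effective versions of the
Chebotarev density theorem, in \emph{Algebraic Number Fields}, Academic
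Press, 1977, 409--464.

\bibitem{LP} H. W. Lenstra, Jr. and C. Pomerance, Remarks on Agrawal's
conjecture, workshop notes, American Institute of Mathematics, 2003.

\bibitem{Na} M. B. Nathanson, \emph{Additive Number Theory: Inverse
Problems and the Geometry of Sumsets}, Springer, 1996.

\bibitem{PD} OpenAI, The Poisson--Dirichlet law for prime predecessors,
preprint, 24 September 2026, \texttt{github.com/openai/math}.

\bibitem{PR} OpenAI, Primitive roots for every admissible integer base,
preprint, 4 October 2026, \texttt{github.com/openai/math}.

\bibitem{Po} C. Pomerance, Are there counter-examples to the
Baillie--PSW primality test?, in \emph{Dopo Le Parole aangeboden aan
Dr. A. K. Lenstra}, Amsterdam, 1984.

\bibitem{Pop} R. Popovych, A note on Agrawal conjecture, Cryptology
ePrint Archive, 2009/008.

\bibitem{W} \emph{Infinitely many Williams numbers}, preprint, December
2026, arXiv:2612.38104.

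\end{thebibliography}

\end{document}
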